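\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Crossing the Three-Quarter Barrier by Counting Square Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D(N)$ be the greatest number of integers that can be chosen from
$\{1,\ldots,N\}$ with no two differing by a positive square. Krachun proved that
\[
 \liminf_{N\to\infty}\frac{\log D(N)}{\log N}\geq\alpha_*=0.752796\ldots,
\]
which was the first exponent above $3/4$. We give a simpler proof. A short
induction and a union bound show that a set defined by digit restrictions
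contains no long increasing sequence with square gaps, and the pigeonhole
principle then finishes the argument. The proof works directly at each $N$, uses
six of Krachun's ten Paley chains together with one set of digits in base $16$,
and gives the stronger bound $D(N)\gg N^{0.754}$.
\end{abstract}

\section{Introduction}

Call a set of integers \emph{square-difference-free} if it contains no pair
$x,\,x+z^2$ with $z\geq1$ an integer, and let $D(N)$ be the size of the largest
such set in $\{1,\ldots,N\}$. The estimate $D(N)=o(N)$ is the theorem of
Furstenberg~\cite{Fur77} and S\'ark\"ozy~\cite{Sar78}. Recent quantitative forms
are due to Green and Sawhney~\cite{GS24} and to Fan and Lott~\cite{FL26}, and a
bound $D(N)\ll N^{1-c}$ has been announced in~\cite{Ope26}.

For lower bounds, Ruzsa~\cite{Ruz84} restricted every second digit in base $65$
and obtained $D(N)\gg N^{0.7330\ldots}$. Base $205$ gives the exponent
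$0.7334\ldots$, as shown by Beigel and Gasarch~\cite{BG08} and by
Lewko~\cite{Lew15}. This method is not expected to go beyond $3/4$.
Krachun~\cite[Theorem~1]{Kra26} passed that value by using \emph{Paley chains}:
sequences of residues modulo a prime $p\equiv3\pmod4$ in which every later term
minus every earlier term is a nonzero quadratic residue. From chains of length
$t$ modulo $p$, for
\[
 (p,t)=(3,2),(7,3),(11,4),(19,5),(23,5),(31,7),(43,7),(59,9),(71,9),(103,11),
\]
he deduced that $\liminf \log D(N)/\log N\geq\alpha_*$, where
\begin{equation}\label{eq:alpha}
 \alpha_*=\frac{10+\Sigma}{1+2\Sigma}=0.752796\ldots,
 \qquad
 \Sigma=\sum_{(p,t)}\frac{\log p}{\log t}=18.2898\ldots.
\end{equation}
His proof constructs a rank function modulo a power of each prime and glues these
functions together. It then lifts the result to the integers by a second digit
construction, in which words in the glued block are ranked again and each word is
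shifted by a multiple of its rank. The exponent emerges after two successive
limits.

We avoid the rank constructions, the lifting and both limits. The point is that
one need not write down a square-difference-free set. It suffices to find a large
set in which every increasing sequence with square gaps is short, and the gaps of
such a sequence can be counted one base at a time. This leads to the following
form of Krachun's theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that $D(N)\geq cN^{0.754}$ for every
$N\geq1$. In particular,
\[
 \liminf_{N\to\infty}\frac{\log D(N)}{\log N}\geq0.754>\alpha_*.
\]
\end{theorem}

The finite verification also becomes smaller. One set of digits in base $16$
replaces the four chains modulo $23$, $43$, $71$ and $103$, so that $199$ tests
of quadratic residuosity are reduced to $77$ tests and $30$ additions
modulo~$16$.

Several ingredients are borrowed. Restricting digits is Ruzsa's idea. The six
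Paley chains below are Krachun's, as is the idea of combining coprime moduli with
balanced numbers of digits, so that sizes multiply while costs add. Our count of
gaps is the dual form of his rank bounds. The pigeonhole step is the standard
longest-path argument behind Mirsky's theorem~\cite{Mir71}. Fan and
Lott~\cite[Section~1]{FL26} report further constructions claimed by Jones and by
Naslund, which we have not been able to consult. As we recall them, they extend
Krachun's framework to reach exponents of about $0.7537$ and $0.758$, the first
by using composite moduli and the second by also using the prime $2$. We
therefore claim no priority for the use of other moduli, including powers of $2$,
and no record for the exponent. Our contribution is the simpler proof.

Section~\ref{sec:construction} contains the whole proof and relies on none of the
works above. Section~\ref{sec:optimality} comments on the choice of bases.

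\section{The construction}\label{sec:construction}

Digit expansions are padded with leading zeros, and the \emph{last} digits are
the least significant ones.

\begin{definition}
A \emph{square walk} is a sequence $x_0<x_1<\cdots<x_m$ of non-negative integers,
with $m\geq0$, whose \emph{steps} $x_j-x_{j-1}$ are all squares. Let $b>1$ be a
perfect square and $t\geq2$ an integer. A nonempty set
$S\subseteq\{0,\ldots,b-1\}$ is a \emph{$(b,t)$-digit set} if, along any square
walk whose terms all have their last base-$b$ digit in $S$, that digit changes
fewer than $t$ times.
\end{definition}

\begin{lemma}[Counting steps in one base]\label{lem:steps}
Let $S$ be a $(b,t)$-digit set and let $e\geq0$. If the last $e$ base-$b$ digits
of every term of a square walk lie in $S$, then fewer than $t^e$ of its steps are
not divisible by $b^e$.
\end{lemma}

\begin{proof}
We show by induction on $e$ that the walk can be cut into at most $t^e$ runs of
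consecutive terms, each constant modulo $b^e$. This is trivial for $e=0$. For
$e\geq1$, cut wherever the last digit changes, obtaining at most $t$ runs.
Deleting the common last digit from the terms of a run divides its steps by the
square $b$, so the result is again a square walk. By induction, it can be cut
into at most $t^{e-1}$ runs that are constant modulo $b^{e-1}$. Restoring the
deleted digit makes these constant modulo $b^e$.
\end{proof}

\begin{lemma}[Short walks give large sets]\label{lem:pigeonhole}
For $1\leq i\leq\ell$, let $S_i$ be a $(b_i,t_i)$-digit set, where the $b_i$ are
pairwise coprime. Put
\[
 u=\sum_{i=1}^{\ell}\log_{t_i}|S_i|,\qquad v=\sum_{i=1}^{\ell}\log_{t_i}b_i.
\]
Then $D(N)\gg N^{u/(1+v)}$ for all $N\geq1$, with an implied constant independent
of $N$.
\end{lemma}

\begin{proof}
Let $T=\lfloor N^{1/(1+v)}\rfloor$, $e_i=\lfloor\log_{t_i}T\rfloor$ and
$P=\prod_i b_i^{e_i}$. Since $x^{\log_tT}=T^{\log_tx}$, we have
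\[
 t_i^{e_i}\leq T,\qquad TP\leq T^{1+v}\leq N,\qquad
 \prod_i|S_i|^{e_i+1}\geq T^u.
\]
Let $B$ consist of the integers in $\{1,\ldots,TP\}$ whose last $e_i$ base-$b_i$
digits lie in $S_i$ for every $i$. The Chinese remainder theorem gives
$|B|=T\prod_i|S_i|^{e_i}$.

Consider a square walk in $B$. Its steps sum to less than $TP$, so fewer than $T$
of them are divisible by $P$. Every other step fails to be divisible by some
$b_i^{e_i}$, and by Lemma~\ref{lem:steps} this happens fewer than $T$ times for
each $i$. Hence the walk has fewer than $(\ell+1)T$ steps.

Colour each $x\in B$ by the largest number of steps in a square walk in $B$ that
ends at $x$. This uses at most $(\ell+1)T$ colours. If $x,y\in B$ and $y-x$ is a
positive square, then any walk ending at $x$ extends to $y$, so $x$ and $y$ have
different colours. Thus every colour class is square-difference-free, and
\[
 D(N)\geq\frac{|B|}{(\ell+1)T}=\frac1{\ell+1}\prod_i|S_i|^{e_i}
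 \gg T^u\gg N^{u/(1+v)}.\qedhere
\]
\end{proof}

It remains to supply the digit sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(s_1,\ldots,s_t)$ be a Paley chain modulo a prime $p\equiv3\pmod4$. The $pt$
base-$p^2$ digits that are congruent modulo $p$ to a term of the chain form a
$(p^2,t)$-digit set. Indeed, a step $z^2$ that changes the last digit has
$p\nmid z$, so it is a nonzero quadratic residue modulo $p$. As $-1$ is a
nonresidue, such a step moves strictly forward along the chain. All other steps
leave the position in the chain unchanged, so there are at most $t-1$ changes.

We take the following six chains from~\cite{Kra26}. They can be checked against
the last column, since $-r$ is a residue exactly when $r$ is a nonresidue.
\[
\begin{array}{c@{\qquad}c@{\qquad}l@{\qquad}l}
 p&t&\text{chain}&\text{quadratic residues in }(0,p/2)\\ \hline
 3&2&(0,1)&1\\
 7&3&(0,4,1)&1,2\\
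 11&4&(0,3,1,4)&1,3,4,5\\
 19&5&(0,5,11,9,16)&1,4,5,6,7,9\\
 31&7&(0,25,14,1,19,8,2)&1,2,4,5,7,8,9,10,14\\
 59&9&(0,49,15,7,16,19,35,36,5)&
   1,3,4,5,7,9,12,\text{15--17},\text{19--22},\text{25--29}
\end{array}
\]

The seventh base is $16$, where the nonzero squares are $1$, $4$ and $9$. Let $S$
be the set of ten digits in the top row below, divided into six groups as shown.
The other rows are computed modulo $16$, with members of $S$ in bold.
\[
\begin{array}{c||ccc|c|cc|c|c|cc}
 x  &0&3&11&4&5&8&9&13&6&14\\ \hline
 x+1&1&\mathbf{4}&12&\mathbf{5}&\mathbf{6}&\mathbf{9}&10&\mathbf{14}&7&15\\
 x+4&\mathbf{4}&7&15&\mathbf{8}&\mathbf{9}&12&\mathbf{13}&1&10&2\\
 x+9&\mathbf{9}&12&\mathbf{4}&\mathbf{13}&\mathbf{14}&1&2&\mathbf{6}&15&7
\end{array}
\]
Every bold entry belongs to a later group than the digit heading its column.
Hence $S$ is a $(16,6)$-digit set.

The seven bases are pairwise coprime, and their contributions to $u$ and $v$ are
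as follows.
\[
\begin{array}{r|ccccccc|c}
 b&3^2&7^2&11^2&19^2&31^2&59^2&16&\text{sum}\\ \hline
 t&2&3&4&5&7&9&6&\\
 |S|&6&21&44&95&217&531&10&\\
 \log_t|S|\geq&2.584&2.771&2.729&2.829&2.764&2.855&1.285&17.817\\
 \log_t b\leq&3.170&3.543&3.460&3.659&3.530&3.712&1.548&22.622
\end{array}
\]
Therefore $u/(1+v)\geq17.817/23.622>0.754$, and Lemma~\ref{lem:pigeonhole}
completes the proof.
\end{proof}

\section{Discussion of optimality}\label{sec:optimality}

The seven bases were chosen to keep the verification short, and they are not
optimal. If Lemma~\ref{lem:pigeonhole} is applied instead to Krachun's ten
chains, then $u=10+\Sigma$ and $v=2\Sigma$ in the notation of~\eqref{eq:alpha}.
This gives $D(N)\gg N^{\alpha_*}$ with no use of base $16$ and no numerical
estimate. So the two lemmas also recover his exact exponent from his own data,
with a constant factor in place of the loss $N^{o(1)}$.

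Adjoining a $(b,t)$-digit set in a new coprime base adds $\log_t|S|$ to $u$ and
$\log_tb$ to $v$. It therefore raises $u/(1+v)$ precisely when $\log|S|/\log b$
exceeds the current exponent. For base $16$ this ratio is $0.830\ldots$, and
adjoining that base to all ten chains gives the exponent $0.7558\ldots$. This is
consistent with the evidence for the optimality of $\alpha_*$
in~\cite[Section~3]{Kra26}, which concerns constructions from Paley chains alone.

\begin{thebibliography}{Ope26}

\bibitem[BG08]{BG08}
R.~Beigel and W.~Gasarch,
\emph{Square-difference-free sets of size $\Omega(n^{0.7334\ldots})$},
arXiv:0804.4892 (2008).

\bibitem[FL26]{FL26}
S.~Fan and A.~Lott,
\emph{The optimal van der Corput property for squares},
arXiv:2610.07765 (2026).

\bibitem[Fur77]{Fur77}
H.~Furstenberg,
\emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on
arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

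\bibitem[GS24]{GS24}
B.~Green and M.~Sawhney,
\emph{New bounds for the Furstenberg--S\'ark\"ozy theorem},
arXiv:2411.17448 (2024).

\bibitem[Kra26]{Kra26}
D.~Krachun,
\emph{Square-difference-free sets beyond the three-quarter barrier},
arXiv:2608.01325 (2026).

\bibitem[Lew15]{Lew15}
M.~Lewko,
\emph{An improved lower bound related to the Furstenberg--S\'ark\"ozy theorem},
Electron. J. Combin. \textbf{22} (2015), no.~1, Paper 1.32.

\bibitem[Mir71]{Mir71}
L.~Mirsky,
\emph{A dual of Dilworth's decomposition theorem},
Amer. Math. Monthly \textbf{78} (1971), 876--877.

\bibitem[Ope26]{Ope26}
OpenAI,
\emph{A power saving for square-difference-free sets},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Ruz84]{Ruz84}
I.~Z.~Ruzsa,
\emph{Difference sets without squares},
Period. Math. Hungar. \textbf{15} (1984), 205--209.

\bibitem[S\'ar78]{Sar78}
A.~S\'ark\"ozy,
\emph{On difference sets of sequences of integers.~I},
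Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\end{thebibliography}

\end{document}
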